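# Generic absoluteness via indestructible witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Gappo and Parente generalized Viale's $\Sigma_2$-absoluteness theorem in two ways, from a Recurrence Axiom and from a tightly Laver-generically huge cardinal. We give one short proof of both, including the $\Sigma_1$-absoluteness on which they rest. Neither tightness nor hugeness is needed.

The published statements need two qualifications. For $\Sigma_n$-definable classes with $n\ge3$, the Recurrence Axiom has to be assumed for $\Pi_n$-formulas. Also, at a singular cardinal of countable cofinality whose successor can be collapsed, we prove the theorem only for the absoluteness form of the Bounded Forcing Axiom. We show that this form, which the original proof also uses, does not follow from the antichain form there.

## 1. Introduction and preliminaries

We work in ZFC, with the notation of [10] and the usual way of speaking about generic filters over $V$. The starting point is the following result.

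**Theorem 1.1** (Viale [15]). *Under $\mathsf{MM}^{++}$ and a proper class of Woodin cardinals, $\mathcal H(\aleph_2)^V\prec_{\Sigma_2}\mathcal H(\aleph_2)^{V[G]}$ for every stationary preserving extension $V[G]$ satisfying $\mathsf{BMM}$.*

Fuchino, Gappo and Parente [6, Theorems 4.1 and 5.7] extend this conclusion to other classes of posets and other cardinals. We recall their setting.

A definable class $\mathcal P$ of posets is *iterable* if it contains the trivial poset and is closed under forcing equivalence, restriction to a condition, and two-step iteration. The definition of $\mathcal P$ is reinterpreted in each model, and these closure properties are understood to hold in generic extensions as well. Throughout, $\mathcal P$ is iterable and $\kappa$ is an uncountable cardinal.

A *$\mathcal P$-extension* of $W$ is a generic extension by a member of $\mathcal P^W$, and $W$ is then a *$\mathcal P$-ground* of it. We use the following principles.

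- $\mathsf{BFA}_{<\kappa}(\mathcal P)$: for every complete Boolean algebra whose nonzero part is in $\mathcal P$, any family of fewer than $\kappa$ maximal antichains, each of size less than $\kappa$, is met by a filter.
- $\mathsf{Abs}_\mu(\mathcal P)$: every $\Sigma_1$-formula with parameters in $\mathcal H(\mu^+)$ that holds in some $\mathcal P$-extension holds in $V$.
- $(\mathcal P,\mathcal H(\kappa))_\Gamma\text{-}\mathsf{RcA}^+$, the Recurrence Axiom of [7]: if $\varphi\in\Gamma$, $\bar a\in\mathcal H(\kappa)$, and a member of $\mathcal P$ forces $\varphi(\bar a)$, then $\varphi(\bar a)$ holds in some $\mathcal P$-ground of $V$ containing $\bar a$.

Our two alternative hypotheses are these.

**(R)** For some $n\ge2$, $\mathcal P$ is $\Sigma_n$-definable and $(\mathcal P,\mathcal H(\kappa))_{\Pi_n}\text{-}\mathsf{RcA}^+$ holds.

**(L)** For each $\mathbb P\in\mathcal P$ there is a name $\dot{\mathbb Q}$ with $\Vdash_{\mathbb P}\dot{\mathbb Q}\in\mathcal P$ and the following property. For every generic $H\subseteq\mathbb P*\dot{\mathbb Q}$, there is in $V[H]$ an elementary embedding $j:V\to M$ with critical point $\kappa$, where $M$ is transitive and $H\in M$.

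The Laver-generic large cardinal axioms in [6] are obtained by adding further conditions to (L), such as closure of $M$ and tightness.

Call $\mu$ *exceptional* if $\mu^+=\kappa$, $\omega=\operatorname{cf}\mu<\mu$, and some $\mathcal P$-extension collapses $\kappa$. There is no exceptional cardinal if, for example, $\kappa\le\aleph_2$, or $\kappa$ is a limit cardinal, or all members of $\mathcal P$ are ccc. In a generic extension, $\kappa^{(+)}$ denotes $\sup\{|\beta|^+:\beta<\kappa\}$ as computed there.

**Theorem 1.2.** *Assume (R) or (L), and let $V[G]$ be a $\mathcal P$-extension satisfying $\mathsf{BFA}_{<\kappa}(\mathcal P)$. Then*
$$\mathcal H(\mu^+)^V\prec_{\Sigma_2}\mathcal H(\mu^+)^{V[G]}\tag{1.1}$$
*for every infinite cardinal $\mu<\kappa$ that is not exceptional. If no cardinal is exceptional, then also*
$$\mathcal H(\kappa)^V\prec_{\Sigma_2}\mathcal H(\kappa^{(+)})^{V[G]}.\tag{1.2}$$
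*Both conclusions hold without exception if $V[G]$ satisfies the Bounded Forcing Axiom in its absoluteness form, that is, $\mathsf{Abs}_\mu(\mathcal P)$ for all infinite $\mu<\kappa$.*

This compares with the statements in [6] as follows.

(1) Theorem 5.7 of [6] assumes that $\kappa$ is tightly $\mathcal P$-Laver-generically huge and that $\mathsf{BFA}_{<\kappa}(\mathcal P)$ holds in $V$. Fuchino [5] later obtained such absoluteness from Laver-generic extendibility. We use only (L).

(2) Theorem 4.1 of [6] assumes that $\mathcal P$ is $\Sigma_n$-definable and that $\mathsf{RcA}^+$ holds for $\Sigma_n$-formulas and for conjunctions of a $\Sigma_2$- and a $\Pi_2$-formula. This includes (R) if $n=2$, or if $\mathcal P$ is $\Sigma_{n-1}$-definable. In the remaining case the printed statement can fail (Proposition 4.1), and (R) is the correction.

(3) No cardinal is excluded in [6]. The proofs there first convert the Bounded Forcing Axiom to its absoluteness form, using [6, Theorem 1.2]. That conversion can fail at an exceptional cardinal (Proposition 4.2). **For an exceptional cardinal and the antichain form of the axiom, we neither prove nor refute (1.1) and (1.2).**

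The proofs in [6] use both directions of Bagaria's characterization of bounded forcing axioms [2]. One proof reflects the Bounded Forcing Axiom to a ground and applies the characterization there. The other uses tightness and hugeness to put all of $\mathcal H(\mu^+)^{V[H]}$ into $M$.

Here both hypotheses serve only to bring back to $V$ a single witness that further forcing cannot destroy (Lemma 3.1). Only one direction of Bagaria's theorem is then needed. We prove it with one family of antichains and no induction on formulas.

Several ideas are borrowed. Indestructibility is the idea behind the Maximality Principle of Stavi and Väänänen [13] and Hamkins [9], and its derivation from recurrence follows [6, Lemma 3.4]. Passing through a second extension is the method of [15] and [6]. Certifying well-foundedness on initial segments goes back to [2]. Lemma 2.1 is related to the potential embeddings of [4] and to the name principles of Schlicht and Turner [12].

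Besides basic forcing and model theory, the proof of Theorem 1.2 uses only Lévy's theorem:
$$\mathcal H(\lambda)\prec_{\Sigma_1}V\quad\text{for every uncountable cardinal }\lambda.\tag{1.3}$$

## 2. $\Sigma_1$-absoluteness under Bounded Forcing Axioms

In this section $\mu$ is an infinite cardinal and $\mathsf{BFA}_{<\mu^+}(\mathcal P)$ holds. For $I,J\in V$, call a requirement on a function $F:I\to J$ *finitary* if it says that $F$ includes no member of a given set $C\in V$ of finite partial functions.

**Lemma 2.1.** *Suppose that $|I|\le\mu$, and that $|J|\le\mu$ or $\mu=\omega$. If a finitary requirement is satisfied by some $F:I\to J$ in a $\mathcal P$-extension, then it is satisfied by some $F_0:I\to J$ in $V$.*

**Proof.** After restricting the poset and passing to its Boolean completion, we have a name $\dot F$ forced to satisfy the requirement. For each $i\in I$, the nonzero values $\|\dot F(i)=u\|$, $u\in J$, form a maximal antichain. Take a filter $g\in V$ meeting all these antichains. It exists by the Bounded Forcing Axiom or, if $\mu=\omega$, because there are only countably many of them.

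Put $F_0(i)=u$ when $\|\dot F(i)=u\|\in g$. Each finite $s\subseteq F_0$ is forced to be a subset of $\dot F$ by a member of $g$. Hence $s\notin C$. ∎ (Lemma 2.1)

**Theorem 2.2** (Bagaria [2] in case (c); see also [12] and [6]). *$\mathsf{Abs}_\mu(\mathcal P)$ holds in each of the following cases:* (a) *$\mu=\omega$;* (b) *no $\mathcal P$-extension collapses $\mu^+$;* (c) *$\operatorname{cf}\mu>\omega$.*

**Proof.** Let $\varphi$ be $\Sigma_1$, let $a\in\mathcal H(\mu^+)$, and suppose that $\varphi(a)$ holds in a $\mathcal P$-extension $V[K]$. Put $t=\operatorname{trcl}(\{a\})$, and fix $X\supseteq t$ in $V$ with $|X\setminus t|=\mu$.

In $V[K]$ there is a transitive $N\supseteq t$ with $N\models\varphi(a)$ and $|N\setminus t|=|\mu|$: collapse a Skolem hull of $t$, and add ordinals if necessary. Transfer $\in$ from $N$ to $X$ by a bijection fixing $t$ pointwise. This gives a well-founded relation $E$ on $X$ such that
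$$(X,E)\models\text{Extensionality}\wedge\varphi(a),\tag{2.1}$$
$$y\mathrel Ex\iff y\in x\qquad(x\in t,\ y\in X).\tag{2.2}$$
It suffices to find such a relation in $V$. Its Mostowski collapse fixes $a$ by (2.2), so $\varphi(a)$ then holds in a transitive set, and hence in $V$.

To make well-foundedness finitary, we choose an ordinal $\nu$ and a family $\mathcal S\in V$ of at most $\mu$ subsets of $X$. In $V$, every countable subset of $X$ will be included in a member of $\mathcal S$. In $V[K]$, there will be functions $r_S:S\to\nu$, for $S\in\mathcal S$, such that
$$y\mathrel Ex\ \Longrightarrow\ r_S(y)<r_S(x)\qquad(x,y\in S).\tag{2.3}$$

In cases (a) and (b), take $\mathcal S=\{X\}$ and $\nu=\operatorname{rank}N$. In case (b), note that $\nu<(\mu^+)^V$.

In case (c), let $\mathcal S$ consist of the proper initial segments of an enumeration of $X$ in type $\mu$, and take $\nu=\mu$. Injectivity is finitary, so $\mu$ is still a cardinal in $V[K]$ by Lemma 2.1. Hence the rank function of $E$ restricted to $S$ maps into $\mu$.

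In $V[K]$, choose Skolem functions for a prenex form of (2.1). Let $F$ be the disjoint union of these functions, the functions $r_S$, and the characteristic function of $E$. Its domain is a set in $V$ of size $\mu$, and its values lie in $2\cup X\cup\nu$.

Require that each component of $F$ take values in its intended set, that the Skolemized form of (2.1) hold, and that (2.2) and (2.3) hold. Any violation is witnessed by finitely many values of $F$, so this requirement is finitary. By Lemma 2.1 it has a solution in $V$.

The resulting relation satisfies (2.1) and (2.2). It is well-founded, because an infinite descending sequence would lie in some $S\in\mathcal S$, contrary to (2.3). ∎ (Theorem 2.2)

## 3. Generic absoluteness under Recurrence Axioms and Laver-genericity

The hypotheses (R) and (L) enter only through the next lemma.

**Lemma 3.1.** *Assume (R) or (L). Let $\mu<\kappa$ be an infinite cardinal, $a\in\mathcal H(\mu^+)$, and $\psi$ a $\Pi_1$-formula. Suppose that $V[G]$ is a $\mathcal P$-extension, $b\in\mathcal H(\mu^+)^{V[G]}$, and $\psi(a,b)$ holds in every $\mathcal P$-extension of $V[G]$. Then $\mathcal H(\mu^+)^V\models\exists y\,\psi(a,y)$.*

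**Proof.** Write $\chi(a,\mu)$ for "$\mathcal H(\mu^+)\models\exists y\,\psi(a,y)$". By (1.3), it says that $\psi(a,y)$ holds for some $y\in\mathcal H(\mu^+)$. So $\chi(a,\mu)$ holds in every $\mathcal P$-extension of $V[G]$.

*Assume (R).* The formula "$Z=\mathcal H(\mu^+)$" is a conjunction of a $\Sigma_1$- and a $\Pi_1$-formula in $Z$ and $\mu$. Hence $\chi$, written as $\forall Z\,(Z=\mathcal H(\mu^+)\to Z\models\exists y\,\psi(a,y))$, is $\Pi_2$. Therefore
$$\forall\mathbb Q\,\bigl(\mathbb Q\in\mathcal P\ \to\ \Vdash_{\mathbb Q}\chi(a,\mu)\bigr)$$
is $\Pi_n$. It holds in $V[G]$, so some member of $\mathcal P$ forces it. By (R) it holds in a $\mathcal P$-ground $W$ of $V$. Since $V$ is a $\mathcal P$-extension of $W$, $\chi(a,\mu)$ holds in $V$.

*Assume (L).* Let $G$ be generic for $\mathbb P\in\mathcal P$. Fix a name $\tau$ with $\tau[G]=\langle b,f\rangle$, where $f$ maps $\mu$ onto $\operatorname{trcl}(\{b\})$. The isomorphic copy $\mathbb P\times\{\tau\}$ of $\mathbb P$ also belongs to $\mathcal P$. Apply (L) to this copy, with a generic $H$ whose first component is $G\times\{\tau\}$.

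Since $H\in M$ and $M$ is transitive, both $\tau$ and $G$ belong to $M$. Hence $b,f\in M$, and so $b\in\mathcal H(\mu^+)^M$. The $\Pi_1$-statement $\psi(a,b)$ holds in $V[H]$, which is a $\mathcal P$-extension of $V[G]$, so it holds in $M$. Thus $M\models\chi(a,\mu)$. As $j$ has critical point $\kappa>\mu$, it fixes $\mu$ and $a$. By elementarity, $V\models\chi(a,\mu)$. ∎ (Lemma 3.1)

**Proof of Theorem 1.2.** A witness to a bounded formula cannot be destroyed by forcing. So (1.3) and Lemma 3.1 give $\mathsf{Abs}_\mu(\mathcal P)$ in $V$ for every infinite $\mu<\kappa$. In particular, no $\mathcal P$-extension collapses a cardinal below $\kappa$ or changes its cofinality to $\omega$.

Fix an infinite $\mu<\kappa$ that is not exceptional. We check that Theorem 2.2 applies in $V[G]$. If $\mu=\omega$ or $\operatorname{cf}\mu>\omega$, this remains so in $V[G]$. Otherwise no $\mathcal P$-extension of $V$ collapses $\mu^+$, either because $\mu^+<\kappa$ or because $\mu$ is not exceptional. By iterability, case (b) then holds in $V[G]$.

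Thus $\mathsf{Abs}_\mu(\mathcal P)$ holds in $V[G]$. Under the hypothesis of the last sentence of the theorem, this is given for every $\mu$. Nothing else about $V[G]$ is used below.

Let $\psi$ be $\Pi_1$ and $a\in\mathcal H(\mu^+)^V$. We use (1.3) freely.

- If $b\in\mathcal H(\mu^+)^V$ and $\psi(a,b)$ holds in $V$, then it holds in $V[G]$, by $\mathsf{Abs}_\mu(\mathcal P)$ in $V$.
- If $b\in\mathcal H(\mu^+)^{V[G]}$ and $\psi(a,b)$ holds in $V[G]$, then it holds in all $\mathcal P$-extensions of $V[G]$, by $\mathsf{Abs}_\mu(\mathcal P)$ in $V[G]$. Lemma 3.1 gives a witness in $\mathcal H(\mu^+)^V$.

This proves (1.1).

Each side of (1.2) is the union of the sets $\mathcal H(\mu^+)$, $\omega\le\mu<\kappa$, of its own model. By (1.3), a $\Sigma_2$-formula holds in such a union exactly when it holds in all sufficiently large members. So (1.2) follows from (1.1) for all these $\mu$. ∎ (Theorem 1.2)

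## 4. Further remarks and an open question

The two examples below justify points (2) and (3) of the introduction. They play no part in the proof of Theorem 1.2.

### 4.1. The complexity of the Recurrence Axiom

We show that $\Pi_n$ cannot be replaced by $\Sigma_n$ in (R). For $n\ge3$ this is a counterexample to the printed form of [6, Theorem 4.1]. The iteration is the usual one for Maximality Principles [13, 1, 9]. Separations between the $\Sigma_n$- and $\Pi_n$-fragments of those principles are studied in [8].

**Proposition 4.1.** *Let $n\ge2$. Relative to a Mahlo cardinal, the following is consistent. There is an iterable $\Sigma_n$-definable class $\mathcal P$ such that $(\mathcal P,\mathcal H(\aleph_2))_{\Sigma_n}\text{-}\mathsf{RcA}^+$ holds, but (1.1) fails for $\mu=\aleph_1$ in a $\mathcal P$-extension satisfying $\mathsf{BFA}_{<\aleph_2}(\mathcal P)$.*

**Proof.** Call $\alpha$ *good* if it is inaccessible in $L$ and $L_\alpha\prec_{\Sigma_n}L$. This is a $\Pi_n$-property, so the sentence $\sigma$ saying "no $\alpha<2^{\aleph_0}$ is good" is $\Sigma_n$.

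Put $\mathbb Q\in\mathcal P$ if $\mathbb Q$ is ccc and either $\sigma$ holds or any two conditions of $\mathbb Q$ are compatible. This class is $\Sigma_n$-definable. It is iterable, since it consists of all ccc posets when $\sigma$ holds, and of the trivial ones otherwise.

Start with a model of $V=L$ in which a good ordinal exists, and let $\delta$ be the least one. Perform a finite support iteration of length $\delta$ with ccc posets of size less than $\delta$. By bookkeeping, assign to each $\Sigma_n$-formula $\varphi$ and each name $\dot a\in L_\delta$ from an initial stage a later stage $\beta$. At that stage, force $\varphi(\dot a)$ by a ccc poset if this is possible over $L[G_\beta]$. The poset can be chosen of rank less than $\delta$, since forcing of size less than $\delta$ preserves $V_\delta\prec_{\Sigma_n}V$.

Let $V=L[G_\delta]$. In $V$ and in every $L[G_\beta]$ we have $2^{\aleph_0}\le\delta$, so $\sigma$ holds in all these models.

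Suppose that a ccc poset $\mathbb Q$ forces $\varphi(a)$ over $V$, where $\varphi$ is $\Sigma_n$ and $a\in\mathcal H(\aleph_2)$. Then $a$ has a name in $L_\delta$ from an initial stage. At the assigned stage $\beta$, the rest of the iteration followed by $\mathbb Q$ is ccc, and some condition in it forces $\varphi(a)$. Hence $\varphi(a)$ holds in the $\mathcal P$-ground $L[G_{\beta+1}]$. This proves the Recurrence Axiom. Applying it to Hechler forcing shows that in $V$ every subset of ${}^\omega\omega$ of size at most $\aleph_1$ is bounded under $\le^*$.

Now let $G$ add $\delta^+$ Cohen reals. In $V[G]$ the sentence $\sigma$ fails, so $\mathcal P$ contains only trivial posets and $\mathsf{BFA}_{<\aleph_2}(\mathcal P)$ holds. The first $\aleph_1$ Cohen reals are unbounded. Thus the $\Sigma_2$-sentence "there is an unbounded subset of ${}^\omega\omega$" holds in $\mathcal H(\aleph_2)^{V[G]}$ and fails in $\mathcal H(\aleph_2)^V$. ∎ (Proposition 4.1)

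### 4.2. Singular cardinals of countable cofinality

Theorem 1.2 of [6] asserts that $\mathsf{BFA}_{<\mu^+}(\mathcal P)$ implies $\mathsf{Abs}_\mu(\mathcal P)$ for every infinite $\mu$. Its proof takes an ordinal of size $\mu$ in the extension and treats it as having size $\mu$ in $V$. This is not justified when $\mu^+$ is collapsed. Schlicht and Turner [12] obtain the implication for singular $\mu$ of countable cofinality if there is no inner model with a Woodin cardinal. Some such assumption is needed.

**Proposition 4.2.** *Let $\mu=\beth_\omega$, and let $\mathcal P$ be the class of posets adding no bounded subset of $\beth_\omega$. If there is a proper class of Woodin cardinals, then in some inner model $\mathsf{BFA}_{<\mu^+}(\mathcal P)$ holds and $\mathsf{Abs}_\mu(\mathcal P)$ fails.*

**Proof.** Let $a\subseteq\mu$ code $\mathcal H(\mu)$, and put $N=M_1(a)$ and $M^\#=M_1^\#(a)$. Then $\mathcal H(\mu)\subseteq N$. We use the following known facts.

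(i) If $\operatorname{cf}\mu=\omega$ and $2^{<\mu}=\mu>\omega$, then every complete Boolean algebra adding no bounded subset of $\mu$ satisfies $\mathsf{BFA}_{<\mu^+}$ [12].

(ii) $M^\#$ exists, is fully iterable, has size $\mu$, and is not in $N$. It is the only $a$-premouse all of whose countable elementary substructures embed elementarily into $M^\#$. Uniqueness follows by comparing countable hulls, which are iterable, sound, and project to the image of $a$; see [14].

(iii) (Woodin; see [3, 14].) For every $x\subseteq\mu$ there is an iteration embedding $i:N\to N^*$, fixing $\mathcal H(\mu^+)^N$ pointwise, such that $x$ is set-generic over $N^*$.

By (i), $N\models\mathsf{BFA}_{<\mu^+}(\mathcal P)$.

Let $B$ be the set of structures with universe $\omega$, in the language of $M^\#$, that do not embed elementarily into $M^\#$. Then $B\in\mathcal H(\mu)$. Let $\theta(a,B)$ say that there is an $a$-premouse into which no member of $B$ embeds elementarily.

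Non-embeddability is the well-foundedness of a tree of finite partial elementary maps. Hence $\theta$ is $\Sigma_1$, and being a witness to it is absolute between inner models. By (ii), $M^\#$ is the only witness, so $\theta(a,B)$ fails in $N$.

Apply (iii) to a code $x$ for $M^\#$. Then $N^*[x]\models\theta(a,B)$. Since $\mathcal H(\mu)\subseteq N^*\subseteq N^*[x]\subseteq V$, this extension adds no bounded subset of $\mu$. So in $N^*$ some member of $\mathcal P$ forces $\theta(a,B)$. By elementarity the same is true in $N$. ∎ (Proposition 4.2)

This refutes the intermediate step of [6] at an exceptional cardinal, but we do not claim that $N$ satisfies (R) or (L). The following therefore remains open.

**Problem 4.3.** Assume (R), or that $\kappa$ is tightly $\mathcal P$-Laver-generically huge. Does (1.1) hold for an exceptional $\mu$ if $V[G]$ is only assumed to satisfy $\mathsf{BFA}_{<\kappa}(\mathcal P)$?
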